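\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\tH}{\widetilde H}
\newcommand{\detz}{\det\nolimits_\zeta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Zeta-determinants of regular singular systems]
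{Zeta-determinants of regular singular Sturm--Liouville systems:
existence and a Wronskian formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Sturm--Liouville systems on $(0,1)$ with inverse square singularities
at one or both ends, complex matrix potentials, and separated or coupled
boundary conditions. For boundary conditions that are regular in a sense
analogous to Birkhoff's, we give a necessary and sufficient condition for the
zeta-determinant to exist and express the determinant as a Wronskian. Both
involve only the solutions of the homogeneous equation. Under B\^ocher's
integrability condition, which is shown to be sharp, the determinant exists for
every self-adjoint realization, semibounded or not, and for scalar operators of
any complex order with separated conditions. This removes the restrictions in a
theorem of Lesch and Vertman, and it extends the formula of Kirsten, Loya and
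Park from the model operator to general potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

The subject of this paper is the zeta-determinant of
\[
 H=-\frac{d^2}{dx^2}+q(x),\qquad x\in(0,1),
\]
where $q$ is a locally integrable function with values in the complex
$n\times n$ matrices which may have an inverse square singularity at either end.
The basic example is the scalar Bessel type operator
\begin{equation}\label{eq:scalar}
 H=-\frac{d^2}{dx^2}+\frac{\nu^2-1/4}{x^2}+\frac{V_0(x)}{x},\qquad \Re\nu\ge0 .
\end{equation}
It governs the radial behavior of Laplacians on cones. Systems appear as soon as
the potential or the boundary conditions couple several radial modes.

For nonsingular operators the determinant is a Wronskian. This is due to
Burghelea, Friedlander and Kappeler \cite{BFK} for separated boundary conditions;
see \cite{LT} for coupled conditions, and \cite{HKT,GK} for graphs and for rough
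coefficients. Lesch \cite{Les} treated the Friedrichs condition at a regular
singular point. Lesch and Vertman \cite{LV} then proved for \eqref{eq:scalar} that
\begin{equation}\label{eq:LV}
 \detz H=\frac{\pi\,W(\psi,\varphi)}{2^{\mu_0+\mu_1}\Gamma(\mu_0+1)\Gamma(\mu_1+1)},
\end{equation}
where $\varphi\sim x^{\mu_0+1/2}$ and $\psi\sim(1-x)^{\mu_1+1/2}$ solve $Hu=0$
and satisfy the boundary condition at $0$ and at $1$, respectively. They assume
that $\nu$ is real, that the boundary conditions are separated, that
$V_0\in L^2_{\rm loc}$, and that $V_0\log x\in L^1$ ($V_0\log^2x\in L^1$ if
$\nu=0$). For conditions other than the Friedrichs one they also need $\nu>0$ and
a resolvent hypothesis called determinant class. They leave open the remaining
case $\nu=0$ and the case of matrix potentials.

Kirsten, Loya and Park \cite{KLP} computed the determinant for Hermitian systems
with all self-adjoint conditions at the singular end, but only for the
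unperturbed, semibounded model operator. More recently Fucci, Piorkowski and
Stanfill \cite{FPS1,FPS2} constructed characteristic functions for very general
semibounded scalar problems. In \cite{FPS1} the zeta-function is continued once
an asymptotic expansion of the characteristic function is given, and this is
carried out in explicit examples. Derezi\'nski and Faupin \cite{DF} classified
the closed realizations of \eqref{eq:scalar} for complex $\nu$ and $V_0$ and found
the high energy limit of the Jost function. Spectral asymptotics for matrix
equations with a Bessel type singularity are studied in \cite{Bon}.

We remove all of the restrictions listed after \eqref{eq:LV}, and we determine
exactly when the determinant exists. The proof uses neither a factorization of
$H$ nor a variation formula. It rests on a rescaling argument, and two of its
ideas are borrowed. Rescaling is a classical route to the asymptotics of Weyl
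functions; see \cite{EKT} and the references there. Gil, Krainer and Mendoza
\cite{GKM1,GKM2} showed, for cone operators with smooth coefficients, that the
resolvent is controlled by the limit points of the boundary condition under
dilations. Our notion of a regular direction is modeled on their criterion.

The rest of this section contains the definitions and the results. Section
\ref{sec:sol} describes the solutions near the ends, and Section \ref{sec:dom}
the domains and the characteristic function. The asymptotics of this function,
which are the core of the paper, are derived in Section \ref{sec:asym}. Section
\ref{sec:proof} proves the existence criterion. Section \ref{sec:bocher} applies
it to integrable potentials and shows that the hypotheses there are sharp.

\subsection{Notation}
We put $N=2n$, $I=(0,1/2]$ and $\ell=|\log x|$. Euler's constant is $\gamma$, and
$C,c$ are positive constants that may change from line to line. Asymptotic
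relations in $x$ refer to $x\to0$. Functions to which a second order expression
is applied are understood to have a locally absolutely continuous derivative.

The projections of $\C^{2N}=\C^N\oplus\C^N$ onto its summands are $\pi_1,\pi_2$.
For a $2N\times N$ matrix $Y$ we write $\wedge Y\in\Lambda^N\C^{2N}$ for the
exterior product of its columns. Thus $|{\wedge Y}|^2=\det Y^*Y$, and for each
$N\times2N$ matrix $K$ the number $\det(KY)$ is a linear function of $\wedge Y$.

\subsection{The zeta-determinant}
Consider an invertible operator with compact resolvent and eigenvalues
$\lambda_m$, repeated according to algebraic multiplicity. Fix
$\theta\in(-\pi/2,\pi/2)$ and take $\arg\lambda_m\in(2\theta-\pi,2\theta+\pi]$.
Suppose that $\zeta(s)=\sum\lambda_m^{-s}$ converges for $\Re s>1/2$ and continues
meromorphically to $\Re s>0$. We say that the operator \emph{has a determinant of
order $j\in\C$} if
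\begin{equation}\label{eq:defdet}
 \zeta(s)=\zeta_0-j\,s\log s+\zeta_1s+o(s),\qquad s\downarrow0,
\end{equation}
and we then put $\detz=e^{-\zeta_1}$. For $j=0$ and $\theta=0$ this is the usual
determinant, as in \cite{LV}. Discarding the term $s\log s$ is the convention of
\cite{KLP}. A non-invertible operator is assigned the determinant $0$.

For a continuous function $d$ without zeros on some interval $(0,a]$ we write
\[
 d\approx\kappa\,x^\beta\ell^j\quad\text{if}\quad
 \lim_{\sigma\downarrow0}\ \sigma\int_0^ax^{\sigma-1}
 \log\frac{d(x)}{\kappa\,x^\beta\ell^j}\,dx=0
\]
for some continuous branch of the logarithm. Here $\kappa\ne0$ and $\beta,j\in\C$.
This is asymptotic equality in the sense of Abel means. It is implied by
$d\sim\kappa x^\beta\ell^j$.

\subsection{Regular singular systems}
To treat both ends at once we fold the interval. For $u:(0,1)\to\C^n$ put
$\tilde u(x)=(u(x),u(1-x))\in\C^N$, $x\in I$. Then $H$ becomes
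$\tH=-d^2/dx^2+Q$ with $Q(x)=q(x)\oplus q(1-x)$, subject to $\tau\tilde u=0$, where
\[
 \tau(f_1,f_2)=\bigl(f_1-f_2,\ f_1'+f_2'\bigr)\big|_{x=1/2}\in\C^N .
\]
Our standing assumption is that for some constant matrix $A=A_0\oplus A_1$
\begin{equation}\label{eq:R}\tag{R}
 Q(x)=\frac{A-1/4}{x^2}+\frac{V(x)}{x},\qquad
 \lim_{x\to0}\int_x^{2x}|V(y)|\,dy=0 .
\end{equation}
The matrices $A_0,A_1$ play the role of $\nu^2$ and are arbitrary. An end near
which $q$ is integrable has $A_i=1/4$. Condition \eqref{eq:R} holds, for instance,
whenever $x^2Q(x)$ has a limit.

We say that $V$ is of \emph{B\^ocher class} if $A$ is diagonalizable and
\[
 wVw\in L^1(I),\qquad\text{where $w=\ell^{1/2}$ on $\ker A$ and $w=1$ on $\ran A$.}
\]
For \eqref{eq:scalar} this means $V_0\in L^1$ if $\nu\neq0$ and
$V_0\log x\in L^1$ if $\nu=0$. It is the hypothesis of B\^ocher's theorem in the
form given in \cite[Section 2]{LV}, and it implies \eqref{eq:R}.

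\subsection{Boundary conditions}
For $f:I\to\C^N$ put $y=x^{-1/2}f$ and $[f]=(y,xy')\in\C^{2N}$. The indicial
matrix of $\tH$ is
\[
 J=\begin{pmatrix}0&1\\A&0\end{pmatrix}.
\]
Its eigenvalues are the square roots, with both signs, of those of $A$. Fix
$\rho\in(1/2,1)$ such that no eigenvalue $\mu$ of $J$ has $\rho\le|\Re\mu|<1$. Let
$\cN$ be the $2N$-dimensional space of solutions of $\tH f=0$ on $I$, and put
\[
 \cN_\pm=\{f\in\cN : [f]=O(x^{\pm\rho})\}.
\]

\begin{definition}
A subspace $L\subset\cN$ is \emph{admissible} if $\dim L=N$ and
$\cN_+\subset L\subset\cN_-$. The realization $H_L$ of $H$ in $L^2((0,1),\C^n)$
has the domain
\[
 \{u\in L^2: Hu\in L^2,\ [\tilde u]-[f]=O(x^\rho)\text{ for some }f\in L\}.
\]
\end{definition}

Let $\Phi(x)$ be an $N\times N$ matrix whose columns form a basis of $L$, and put
\[
 W(\Phi)=\det(\tau\Phi),\qquad \omega(x)=\wedge[\Phi](x).
\]
If $n=1$ and $\Phi=\diag(\varphi(x),\psi(1-x))$ with $H\varphi=H\psi=0$, we call
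$L$ \emph{separated}. Then $W(\Phi)=\psi\varphi'-\psi'\varphi=W(\psi,\varphi)$. For
the operators of \cite{LV} the separated $L$ include all realizations considered
there, by the description of the maximal domain in \cite[Section 3]{LV}.

\subsection{The main results}
Let $g_\theta(\mu)=2^\mu e^{-i\theta\mu}\Gamma(1+\mu)$ for $\Re\mu>-\rho$ and
$g_\theta(\mu)=0$ for $\Re\mu<-\rho$. This function is holomorphic near $\spec J$.
Put
\[
 \cK_\theta=\pi_1g_\theta(J),\qquad D_\theta(x)=\det\bigl(\cK_\theta[\Phi](x)\bigr).
\]
We call $\theta$ \emph{regular} for $L$ if
$\liminf_{x\to0}|D_\theta(x)|/|\omega(x)|>0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:R}, let $L$ be admissible, and let $\theta$ be regular. Then
$H_L$ has trace class resolvent, and it is invertible if and only if
$W(\Phi)\ne0$. In that case its zeta-function continues meromorphically to
$\Re s>0$, and $H_L$ has a determinant of order $j$ if and only if
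$D_\theta\approx\kappa x^\beta\ell^j$ for some $\kappa,\beta$. Then
$\zeta_0=-\beta/2$ and
\begin{equation}\label{eq:main}
 \detz H_L=\frac{\pi^n(2e^\gamma)^j}{\kappa\,e^{i\theta\beta}}\;W(\Phi).
\end{equation}
If $q$ is Hermitian and $H_L$ is self-adjoint, every $\theta\ne0$ is regular.
\end{theorem}

Often $D_\theta$ can be replaced by $\det\Phi$. We call $L$ \emph{asymptotically
homogeneous} if $\Phi(x)$ is invertible for small $x$, and
\[
 B(x)=x\Phi'(x)\Phi(x)^{-1}-\tfrac12
\]
is bounded near $0$ and satisfies $B(x)^2\to A$. The eigenvalues of $B(x)$ then
converge to square roots $\mu_1,\dots,\mu_N$ of the eigenvalues of $A$. We call
these the \emph{exponents} of $L$.

\begin{theorem}\label{thm:hom}
Assume \eqref{eq:R} and let $L$ be admissible and asymptotically homogeneous.
Then $\Re\mu_i>-1$ and every $\theta$ is regular. If $H_L$ is invertible, it has a
determinant of order $j$ if and only if the basis $\Phi$ can be normalized so that
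$\det\Phi\approx x^{n+\sum\mu_i}\ell^j$. With this normalization
\begin{equation}\label{eq:formula}
 \detz H_L=\frac{\pi^n(2e^\gamma)^j\,W(\Phi)}{\prod_{i=1}^N2^{\mu_i}\Gamma(\mu_i+1)} .
\end{equation}
An admissible $L$ is asymptotically homogeneous if $q$ is Hermitian and $H_L$ is
self-adjoint and bounded below. The same holds if $n=1$, $L$ is separated and
$A_0,A_1\notin(-\infty,0]$.
\end{theorem}

For potentials of B\^ocher class the criterion can be verified. In the scalar
case write $A_i=\nu_i^2$ with $\Re\nu_i\ge0$. Consider the solution that defines
the boundary condition at one end, and let $x$ be the distance to that end. As
we shall see, a suitable multiple of this solution has one of the forms
\begin{equation}\label{eq:types}
 \begin{aligned}
 &x^{1/2+\mu}(1+o(1)), &&\mu=\pm\nu,\ \Re\mu>-1,\\
 &x^{1/2}\ell\,(1+o(1)), &&\mu=\nu=0,\\
 &x^{1/2}\bigl(x^\mu+b\,x^{-\mu}+o(1)\bigr),\quad
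   &&\mu=\pm\nu\in i\R\setminus\{0\},\ 0<|b|<e^{2\theta\Im\mu}.
 \end{aligned}
\end{equation}
In the third case at most one value of $\theta$ has to be excluded, namely the
one for which the last inequality becomes an equality.

\begin{theorem}\label{thm:bocher}
Let $V$ be of B\^ocher class. In the statements on determinants assume that
$H_L$ is invertible.

\textup{1.} Let $n=1$, let $L$ be admissible and separated, and normalize
$\varphi,\psi$ as in \eqref{eq:types}, with exponents $\mu_0,\mu_1$. Let $j$ be the
number of ends of the second type. Then $H_L$ has a determinant of order $j$, and
it equals $(2e^\gamma)^j$ times the right hand side of \eqref{eq:LV}.

\textup{2.} Let $q$ be Hermitian. Every self-adjoint restriction of the maximal
operator is $H_L$ for an admissible $L$. Let $\theta\ne0$; if $A\ge0$, then
$\theta=0$ is allowed too. Then $H_L$ has a determinant of some order
$j\in\{0,1,\dots,\dim\ker A\}$, and \eqref{eq:formula} holds. Here the $\mu_i$
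are square roots of the eigenvalues of $A$, and $\Phi$ is normalized by
\begin{equation}\label{eq:norm}
 \det\Phi=x^{n+\sum\mu_i}\ell^j
 \Bigl(1+\sum_{\theta\lambda>0}c_\lambda x^{-i\lambda}+o(1)\Bigr).
\end{equation}
The sum is finite, and it is empty if $A\ge0$. The non-real $\mu_i$ have
$\theta\Im\mu_i>0$. The real ones exceed $-1$ and are read off from the leading
terms of the solutions in $L$, as described in Section \ref{ss:pfbocher}.

\textup{3.} If $A$ is invertible, then for all admissible $L$ and all regular
$\theta$ the operator $H_L$ has a determinant of order $0$.
\end{theorem}

In Section \ref{ss:sharp} we show that for scalar potentials of one sign
B\^ocher's condition is also necessary for a determinant of order $0$, and that
Part 3 fails for singular $A$.

The proofs go as follows. We construct an entire function $F$ with $F(0)=W(\Phi)$
whose zeros are the eigenvalues of $-H_L$. Let $k=re^{i\theta}$ with $r$ large. For
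$x\gg1/r$ the potential is negligible compared with $k^2$. For $x\ll1/r$ it is
$k^2$ that is negligible. On the scale $x\sim1/r$ the equation is a Bessel system.
This gives $F(k^2)\sim\pi^{-n}e^{nk}D_\theta(1/r)$ for regular $\theta$. Near $s=0$
the Mellin transform of $\log F$ then becomes an Abel mean of $\log D_\theta$.

\section{The solutions near the ends}\label{sec:sol}

In this section $N$ may be any positive integer. Summing \eqref{eq:R} over dyadic
intervals gives
\begin{equation}\label{eq:dyadic}
 \int_0^xy|V|=o(x),\qquad \int_0^xy^2|V|\le Cx^2,\qquad
 \int_x^{1/2}|V|\le C\ell,\qquad \int_x^{1/2}|Q|\le\frac Cx .
\end{equation}
Put $E(M)=\left(\begin{smallmatrix}0&0\\M&0\end{smallmatrix}\right)$. The equation
$(\tH+z)f=g$ is equivalent to the system
\begin{equation}\label{eq:system}
 xY'=\bigl(J+E(xV+zx^2)\bigr)Y-x^{3/2}(0,g),\qquad Y=[f].
\end{equation}
Let $U(x,y)$ be its propagator for $z=0$, $g=0$. By \eqref{eq:R} and Gronwall's
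inequality,
\begin{equation}\label{eq:scaling}
 U(\xi x,x)\to\xi^J\quad\text{as }x\to0,\text{ locally uniformly in }\xi>0 .
\end{equation}

\begin{lemma}\label{lem:dich}
Suppose that $\alpha\in\R$ is not the real part of an eigenvalue of $J$. Then
there are $\varepsilon>0$ and projections $P_\alpha(x)$ with
$U(x,y)P_\alpha(y)=P_\alpha(x)U(x,y)$ and
\begin{align*}
 \|U(x,y)P_\alpha(y)\|&\le C(x/y)^{\alpha+\varepsilon},\quad x\le y,\\
 \|U(x,y)(1-P_\alpha(y))\|&\le C(x/y)^{\alpha-\varepsilon},\quad x\ge y .
\end{align*}
Moreover, $P_\alpha(x)$ converges to the Riesz projection $\Pi_\alpha$ of $J$ for
$\Re\mu>\alpha$.
\end{lemma}

\begin{proof}
Let $p(x)=x^{-1}\int_0^xyV(y)\,dy$. Then $p\to0$ and $xp'=xV-p$. The substitution
$Y=(1+E(p))Z$ leads to
\[
 xZ'=(1-E(p))\bigl(J+JE(p)+E(p)\bigr)Z ,
\]
whose coefficient is continuous and tends to $J$. An exponential dichotomy on a
half line persists under uniformly small perturbations
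\cite[Lecture 4, Proposition 1]{Cop}. Applied to $J-\alpha$ in the variable
$\log x$, this gives the projections and the estimates. By \eqref{eq:scaling}, a
limit point of $P_\alpha(x)$ satisfies the same estimates with $(x/y)^J$ in place
of $U(x,y)$. Hence it equals $\Pi_\alpha$.
\end{proof}

Consequently a solution with $Y\in\ran P_\alpha$ is $O(x^{\alpha+\varepsilon})$, and
every other solution satisfies $|Y|\ge cx^{\alpha-\varepsilon}$. In particular
$\cN_\pm$ corresponds to $\ran P_{\pm\rho}$. A \emph{limit frame} of an admissible
$L$ is a limit point $Y_*$, as $x\to0$, of $2N\times N$ matrices whose columns are
an orthonormal basis of $\ran[\Phi](x)$. By the lemma,
\begin{equation}\label{eq:frame}
 \ran\Pi_\rho\subset\ran Y_*\subset\ran\Pi_{-\rho}.
\end{equation}
So the columns of $x^JY_*$ define an admissible space for the model equation,
the one with $V=0$.

Next we solve the inhomogeneous equation. Put $G(x,y)=U(x,y)(1-P_\rho(y))$ for
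$y<x$ and $G(x,y)=-U(x,y)P_\rho(y)$ for $y>x$. Then $\|G(x,y)\|\le C(x/y)^\rho$ for
all $x,y$. For $a\in I$ and $g\in L^2(0,a)$ define $T_ag$ by
\[
 [T_ag](x)=-\int_0^aG(x,y)\,y^{1/2}(0,g(y))\,dy .
\]
Then $\tH T_ag=g$. Since $\rho<1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:T}
 |[T_ag](x)|\le Ca\,(x/a)^\rho\|g\|_{L^2(0,a)},\qquad
 \|T_a\|_{L^2\to L^2}\le Ca^2 .
\end{equation}

Fix an admissible $L$. Let $L_z$ be the space of solutions of $(\tH+z)f=0$ with
$[f]-[f_0]=O(x^\rho)$ for some $f_0\in L$.

\begin{lemma}\label{lem:Lz}
There is $\delta>0$ with the following properties.

\textup{1.} If $|z|a^2\le\delta$, then $f_0\mapsto f=(1+zT_a)^{-1}f_0$, continued
to $I$ as a solution, is an isomorphism $L\to L_z$, and
\begin{equation}\label{eq:close}
 |[f](x)-[f_0](x)|\le C|z|a^2(x/a)^\rho|[f_0](a)|,\qquad x\le a .
\end{equation}
Here $C\delta\le1/2$.

\textup{2.} There is exactly one function $\omega_z=\wedge[\Phi_z]$, with $\Phi_z$
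a basis of $L_z$, such that $\omega_z=\omega+o(|\omega|)$. It is entire in $z$, and
\begin{equation}\label{eq:wedge}
 |\omega_z(x)-\omega(x)|\le C|z|x^2|\omega(x)|\qquad\text{if }|z|x^2\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
1. For $f_0\in\cN_-$ and $x\le a$, Lemma \ref{lem:dich} gives
$|[f_0](x)|\le C(x/a)^{-\rho}|[f_0](a)|$. Hence
$\|f_0\|_{L^2(0,a)}\le Ca|[f_0](a)|$. If $f\in L_z$, then $f$ is square integrable,
and $f+zT_af$ is annihilated by $\tH$ and lies in $L+\cN_+=L$. Conversely, if
$f+zT_af\in L$, then $f\in L_z$. For small $\delta$ we have $\|zT_a\|\le1/2$, and
\eqref{eq:close} follows from \eqref{eq:T}.

2. Let $\hat\omega$ be the exterior product for any basis of $L_z$. Apply
\eqref{eq:close} with $a=x$ to a basis of $L$ that is orthonormal at $x$. After
decreasing $\delta$ we find, for $|z|x^2\le\delta$,
\[
 \hat\omega=h\,(\omega+\eta),\qquad h\ne0,\quad\eta\perp\omega,\quad
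 |\eta|\le C|z|x^2|\omega| .
\]
Let $M$ and $M_1$ be the derivations induced on $\Lambda^N\C^{2N}$ by $J+E(xV)$
and $E(1)$. Then $x\omega'=M\omega$ and $x\hat\omega'=(M+zx^2M_1)\hat\omega$. Pair the
second equation with $\omega$ and use
$\langle x\eta',\omega\rangle=-\langle\eta,M\omega\rangle$. The result is
\[
 \frac{xh'}{h}|\omega|^2=\langle M\eta,\omega\rangle+\langle\eta,M\omega\rangle
   +zx^2\langle M_1(\omega+\eta),\omega\rangle .
\]
So $|h'/h|\le C|z|(x+x^2|V|)$. By \eqref{eq:dyadic}, $h$ has a nonzero limit $h(0)$,
and $h(x)/h(0)=1+O(|z|x^2)$. Thus $\omega_z=\hat\omega/h(0)$ has the required
properties, and uniqueness is clear. On the disc $|z|<\delta/a^2$ we may use the
holomorphic basis $(1+zT_a)^{-1}\Phi$. Then $h(0)$ is a uniform limit of
holomorphic functions of $z$. Since $a$ is arbitrary, $\omega_z$ is entire.
\end{proof}

\section{The domains and the characteristic function}\label{sec:dom}

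The \emph{characteristic function} of $H_L$ is $F(z)=\det(\tau\Phi_z)$, with
$\Phi_z$ as in Lemma \ref{lem:Lz}.2. It is a linear function of $\omega_z(1/2)$.
Hence it is entire, and $F(0)=W(\Phi)$.

\begin{prop}\label{prop:char}
The operator $H_L+z$ is invertible if and only if $F(z)\ne0$, and the inverse is
then of trace class. If $F\not\equiv0$, the algebraic multiplicity of an
eigenvalue $-z$ is the order of vanishing of $F$ at $z$.
\end{prop}

\begin{proof}
Let $T=T_{1/2}$. Let $\cD$ be the space of $f\in L^2(I)$ with $\tH f\in L^2$ and
$[f]-[f_0]=O(x^\rho)$ for some $f_0\in L$, equipped with the graph norm. As in the
last proof, $f-T\tH f\in L$. So $\cD=L\oplus TL^2$, topologically, and
$\dom H_L=\cD\cap\ker\tau$.

Since $\rho>1/2$, \eqref{eq:T} and \eqref{eq:dyadic} show that $(Tg)''=QTg-g$ is
integrable, and that $T$ maps $L^2$ boundedly into the Sobolev space
$W^{2,1}\subset W^{5/4,2}$. On a bounded interval the embedding
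$W^{5/4,2}\subset L^2$ is of trace class. Hence so is the embedding $\cD\subset L^2$.

The map $\tau:\cD\to\C^N$ is onto, even on the functions that vanish near $0$,
because with a suitable right hand side $g$ one can reach any Cauchy data at
$1/2$. Therefore the family
\[
 \mathcal T(z)=(\tH+z,\ \tau):\cD\to L^2\oplus\C^N
\]
is equivalent to $(H_L+z)\oplus1_{\C^N}$. Here equivalence means equality up to
invertible holomorphic factors. On the other hand, let $|z|<\delta/a^2$. Then
$\tH+z:\cD\to L^2$ has a holomorphic right inverse, given by $T_a(1+zT_a)^{-1}$ on
$(0,a]$ and continued by solving the initial value problem. Its kernel $L_z$ has
a holomorphic basis $\hat\Phi_z$. So $\mathcal T(z)$ is also equivalent to
$1_{L^2}\oplus\tau\hat\Phi_z$, and $\det(\tau\hat\Phi_z)$ is $F(z)$ times a
nonvanishing holomorphic function.

This proves the first assertion. Equivalent holomorphic Fredholm families have
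the same multiplicities \cite{GS}. For $H_L+z$ the multiplicity is the algebraic
multiplicity of the eigenvalue, and for a matrix family it is the order of
vanishing of the determinant. This proves the second assertion.
\end{proof}

Now let $q$ be Hermitian. Then $A$ and $V$ are Hermitian too. The Wronskian form
\[
 \{f,g\}=\langle f,g'\rangle-\langle f',g\rangle
 =\langle\pi_1[f],\pi_2[g]\rangle-\langle\pi_2[f],\pi_1[g]\rangle
\]
is independent of $x$ and nondegenerate on $\cN$. We use the same symbol for the
corresponding form on $\C^{2N}$.

\begin{prop}\label{prop:sa}
Let $q$ be Hermitian. Then $H_L$ is symmetric if and only if $L$ is isotropic.
Suppose in addition that
\begin{equation}\label{eq:large}
 |[f](x)|\ge c/x\quad\text{near }0,\qquad\text{for each }f\in\cN\setminus\cN_- .
\end{equation}
Then every self-adjoint restriction of the maximal operator is $H_L$ for an
admissible $L$. Condition \eqref{eq:large} holds if $1\notin\spec A$.
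\end{prop}

\begin{proof}
Let $\tilde u_i=f_i+Tg_i$ with $f_i\in\cN_-$ and $\tau\tilde u_i=0$, $i=1,2$. We have
$[f_i]=O(x^{-\rho+\varepsilon})$ and $[Tg_i]=O(x^\rho)$. So Green's formula reads
\[
 \langle Hu_1,u_2\rangle-\langle u_1,Hu_2\rangle=-\{f_1,f_2\}.
\]
In the same way $\{\cN_+,\cN_-\}=0$. Since $J$ is similar to $-J$, we have
$\dim\cN_++\dim\cN_-=2N$, so $\cN_+=\cN_-^\perp$. Every class in $\cN_-/\cN_+$
arises from some $u$, by the surjectivity of $\tau$ noted above. This gives the
first claim.

The function $\pi_1\xi^Jv$ does not vanish identically on $[1,2]$ if $v\ne0$. So
\eqref{eq:scaling} implies $\int_x^{2x}|f|^2\ge cx^2|[f](x)|^2$ for $f\in\cN$. Under
\eqref{eq:large} every square integrable solution therefore lies in $\cN_-$, and
every element of the maximal domain has the form considered above. A
self-adjoint domain is its own annihilator with respect to Green's form. It thus
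corresponds to a space $L=L^\perp$ between $\cN_+$ and $\cN_-$, and $\dim L=N$.
Finally, if $1\notin\spec A$, then $\Pi_{-1}=\Pi_{-\rho}$, and \eqref{eq:large}
follows from Lemma \ref{lem:dich} with $\alpha=-1$.
\end{proof}

\section{Asymptotics of the characteristic function}\label{sec:asym}

\subsection{The model equation}
Let $Y_*$ be a $2N\times N$ matrix of rank $N$ that satisfies \eqref{eq:frame}.
With the modified Bessel function $I_\mu$ put
\begin{equation}\label{eq:bessel}
 \Psi(\xi)=\xi^{1/2}\,\pi_1\,g_\theta(J)\,I_J(e^{i\theta}\xi)\,Y_*,\qquad\xi>0 .
\end{equation}
Since $\pi_1J^2=A\pi_1$, Bessel's equation gives
$-\Psi''+(A-\frac14)\xi^{-2}\Psi+e^{2i\theta}\Psi=0$. For $\Re\mu>-\rho$ we have
$g_\theta(\mu)I_\mu(e^{i\theta}\xi)=\xi^\mu(1+O(\xi^2))$, and $\pi_1J=\pi_2$. Hence
\begin{equation}\label{eq:small}
 [\Psi](\xi)=(1+O(\xi^2))\,\xi^JY_*,\qquad\xi\to0,
\end{equation}
where the first factor is a $2N\times2N$ matrix. In particular
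$[\Psi]-\xi^JY_*=O(\xi^\rho)$. So $\wedge[\Psi]$ is the function $\omega_z$ of Lemma
\ref{lem:Lz} for the model equation, with $z=e^{2i\theta}$ and the basis $\xi^JY_*$.

As $t\to\infty$ with $\arg t=\theta$, both $I_\mu(t)$ and $I_\mu'(t)$ are asymptotic
to $e^t(2\pi t)^{-1/2}$, locally uniformly in $\mu$ \cite[Chapter 7]{Olv}.
Therefore, as $\xi\to\infty$, both $\Psi$ and $e^{-i\theta}\Psi'$ equal
\begin{equation}\label{eq:big}
 (2\pi e^{i\theta})^{-1/2}\exp(e^{i\theta}\xi)\,\bigl(\cK_\theta Y_*+o(1)\bigr).
\end{equation}

\subsection{The general equation}

\begin{theorem}\label{thm:asym}
Assume \eqref{eq:R} and let $L$ be admissible. Then $F$ has order at most $1/2$.
For each $\theta\in(-\pi/2,\pi/2)$, regular or not,
\[
 F(k^2)=\pi^{-n}e^{nk}\bigl(D_\theta(1/r)+o(|\omega(1/r)|)\bigr),\qquad
 k=re^{i\theta},\ r\to\infty .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: away from the ends.} Let $\Re k\ge0$ and $r=|k|$. If $f$ solves
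$(\tH+k^2)f=0$, then $Z=\frac12(f+f'/k,\ f-f'/k)$ satisfies
\[
 Z'=\bigl(\diag(k,-k)+O(|Q|/r)\bigr)Z .
\]
Let $\Omega(x)$ be $e^{-Nkx}$ times the exterior product of these vectors for the
columns of $\Phi_{k^2}$. Then $\Omega'=(kS+O(|Q|/r))\Omega$. Here $S$ is diagonal
with entries in $\{0,-2,\dots,-2N\}$, and its kernel is spanned by the product
$e_+$ of the first $N$ basis vectors. We have $\|e^{tkS}\|\le1$ for $t\ge0$. So
Duhamel's formula and \eqref{eq:dyadic} give, for $0<R<r/2$,
\begin{equation}\label{eq:outer}
 \bigl|\Omega(\tfrac12)-e^{(1/2-R/r)kS}\,\Omega(R/r)\bigr|
 \le(e^{C/R}-1)\,|\Omega(R/r)| .
\end{equation}
Expressing $\tau f$ through $Z$ we get
\begin{equation}\label{eq:Flambda}
 F(k^2)=k^ne^{nk}\lambda(\Omega(\tfrac12)),\qquad
 \lambda(e_+)=\det\begin{pmatrix}1_n&-1_n\\1_n&1_n\end{pmatrix}=2^n,
\end{equation}
with a linear functional $\lambda$ that does not depend on $k$. At $x=R/r$ we have
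\begin{equation}\label{eq:Z}
 Z=r^{-1/2}\Lambda_R[f],\qquad
 \Lambda_R(y,p)=\frac{R^{1/2}}2\Bigl(y+\frac{p+y/2}{Re^{i\theta}},\
   y-\frac{p+y/2}{Re^{i\theta}}\Bigr),\quad\theta=\arg k .
\end{equation}

Take $R=\sqrt\delta$. By \eqref{eq:wedge}, \eqref{eq:outer} and \eqref{eq:Flambda},
$|F(k^2)|\le Ce^{nr}|\omega(R/r)|$ for large $r$. By \eqref{eq:system} and
\eqref{eq:dyadic},
\begin{equation}\label{eq:logomega}
 \log|\omega(x)|=O(\ell).
\end{equation}
So $F$ has order at most $1/2$.

\emph{Step 2: near the ends.} Fix $\theta\in(-\pi/2,\pi/2)$ and a sequence
$r_m\to\infty$. It suffices to prove the asymptotic formula along a subsequence.
Put $z_m=r_m^2e^{2i\theta}$ and $a_m=\sqrt\delta/r_m$. Choose $G_m$ with
$\det G_m>0$ such that $Y_m(\xi)=[\Phi](\xi/r_m)G_m$ has orthonormal columns at
$\xi=1$. Put
\[
 \hat Y_m(\xi)=\bigl[(1+z_mT_{a_m})^{-1}\Phi\bigr](\xi/r_m)\,G_m,\qquad
 v_m(\xi)=\frac{\omega_{z_m}(\xi/r_m)}{|\omega(1/r_m)|}.
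\]
In the variable $\xi$ the potential term in \eqref{eq:system} tends to zero in
$L^1_{\rm loc}(0,\infty)$, and $z_mx^2$ becomes $e^{2i\theta}\xi^2$. By
\eqref{eq:scaling} and Lemma \ref{lem:Lz} the three sequences are bounded at
$\xi=\sqrt\delta$. Along a subsequence they therefore converge, locally uniformly
on $(0,\infty)$, to solutions $\xi^JY_*$, $\hat Y$ and $v$ of the corresponding
model systems. Here $Y_*$ is a limit frame.

The estimates \eqref{eq:close} and \eqref{eq:wedge} pass to the limit. They show
that $\hat Y$ has rank $N$, that $\hat Y-\xi^JY_*=O(\xi^\rho)$, and that
\[
 |v-\wedge(\xi^JY_*)|\le C\xi^2\,|{\wedge(\xi^JY_*)}|\qquad\text{for }\xi\le\sqrt\delta .
\]
Moreover $v$ is a constant multiple of $\wedge\hat Y$, since $v_m$ is a constant
multiple of $\wedge\hat Y_m$. By the uniqueness in Lemma \ref{lem:Lz}.2, applied
to the model equation, $v=\wedge[\Psi]$ with $\Psi$ as in \eqref{eq:bessel}.

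\emph{Step 3: matching.} Fix $R>0$. By Step 2 and \eqref{eq:Z},
\[
 \frac{r_m^n\,\Omega(R/r_m)}{|\omega(1/r_m)|}\longrightarrow
 \Omega_R:=\wedge\bigl(\exp(-Re^{i\theta})\Lambda_R[\Psi](R)\bigr).
\]
By \eqref{eq:big}, $\Omega_R\to(2\pi e^{i\theta})^{-n}\det(\cK_\theta Y_*)\,e_+$ as
$R\to\infty$. Since $\Re k\to\infty$, the exponential in \eqref{eq:outer} tends to
the projection onto $e_+$. Let first $m\to\infty$ and then $R\to\infty$ in
\eqref{eq:outer}. With \eqref{eq:Flambda} and $k_m=r_me^{i\theta}$ we obtain
\[
 \frac{e^{-nk_m}F(k_m^2)}{|\omega(1/r_m)|}\longrightarrow
 e^{in\theta}2^n(2\pi e^{i\theta})^{-n}\det(\cK_\theta Y_*)
 =\pi^{-n}\det(\cK_\theta Y_*).
\]
On the other hand, $D_\theta(1/r_m)/|\omega(1/r_m)|=\det(\cK_\theta Y_m(1))$, which
tends to $\det(\cK_\theta Y_*)$.
\end{proof}

\section{The existence criterion}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}
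Let $\theta$ be regular. By Theorem \ref{thm:asym}, $F(te^{2i\theta})\ne0$ for large
$t>0$. So Proposition \ref{prop:char} gives the statements on the resolvent and on
invertibility, and only finitely many eigenvalues lie on the cut.

Assume $W=W(\Phi)\ne0$. By Hadamard's theorem $F(z)=W\prod(1+z/\lambda_m)$, and
$\sum|\lambda_m|^{-\sigma}<\infty$ for $\sigma>1/2$. Put
\[
 \Lambda(t)=\sum_m\log\bigl(1+te^{2i\theta}/\lambda_m\bigr),
\]
with imaginary parts in $[-\pi,\pi)$. This function is locally integrable, is
$O(t)$ near $0$, and is continuous for large $t$. For $0<\Re s<1$ and
$-\pi\le\phi<\pi$ one has
\[
 \int_0^\infty t^{-s-1}\log(1+te^{i\phi})\,dt=\frac{\pi e^{i\phi s}}{s\sin\pi s},
\]
and the integral of the absolute value is bounded uniformly in $\phi$. By Fubini's
theorem,
\begin{equation}\label{eq:mellin}
 e^{2i\theta s}\zeta(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty t^{-s-1}\Lambda(t)\,dt,
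 \qquad\tfrac12<\Re s<1 .
\end{equation}
By Theorem \ref{thm:asym} and regularity, suitable branches of the logarithms,
the first of them continuous, satisfy
\[
 \Lambda(t)=ne^{i\theta}\sqrt t+\log D_\theta(t^{-1/2})-\log(\pi^nW)+o(1),
 \qquad t\to\infty .
\]
Since $D_\theta$ is a linear function of $\omega$, regularity also gives
$|D_\theta'/D_\theta|\le C(1/x+|V|)$ on some interval $(0,a]$. So
$\log D_\theta=O(\ell)$ by \eqref{eq:dyadic}.

Split the integral in \eqref{eq:mellin} at $t=a^{-2}$. The part below $a^{-2}$ is
holomorphic for $\Re s<1$. The term with $\sqrt t$ contributes
$ne^{i\theta}a^{2s-1}/(s-\frac12)$. The remaining integrals converge for $\Re s>0$.
This gives the continuation of $\zeta$. As $s\downarrow0$, the first two parts are
bounded, and the error term $o(1)$ contributes $o(1/s)$. Substituting $t=x^{-2}$ we
arrive at
\begin{equation}\label{eq:key}
 e^{2i\theta s}\zeta(s)=s\,\mathcal A(2s)-s\log(\pi^nW)+o(s),\qquad
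 \mathcal A(\sigma)=\sigma\int_0^ax^{\sigma-1}\log D_\theta(x)\,dx .
\end{equation}
The Abel means of $\log x$ and $\log\ell$ are $-1/\sigma+o(1)$ and
$-\gamma-\log\sigma+o(1)$. So $D_\theta\approx\kappa x^\beta\ell^j$ if and only if
\[
 \mathcal A(\sigma)=-\beta/\sigma-j(\gamma+\log\sigma)+\log\kappa+o(1)
\]
for some value of $\log\kappa$. By \eqref{eq:key}, an expansion of this form is
equivalent to \eqref{eq:defdet}, with
\[
 \zeta_0=-\beta/2,\qquad
 \zeta_1=i\theta\beta+\log\kappa-j\log(2e^\gamma)-\log(\pi^nW).
\]
This proves the criterion and \eqref{eq:main}.

Finally, let $q$ be Hermitian and $H_L$ self-adjoint. Then $L$ and its limit frames
are isotropic. Suppose that some $\theta\ne0$ is not regular. Then
$\cK_\theta Y_*v=0$ for a limit frame $Y_*$ and some $v\ne0$. Put $f=\Psi v\ne0$. In an
eigenbasis of $A$, each component of $f$ solves a scalar Bessel equation. By
\eqref{eq:big} it contains no exponentially growing part, so it decays
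exponentially. By \eqref{eq:small} and isotropy,
$\{f,f\}(\xi)=O(\xi^{2-2\rho})$ as $\xi\to0$. Integrating
$\{f,f\}'=-2i\sin(2\theta)|f|^2$ over $(0,\infty)$ gives $f=0$, a contradiction. \qed

\subsection{Asymptotically homogeneous boundary conditions}

\begin{lemma}\label{lem:hom}
Let $q$ be Hermitian and let $L$ be admissible and isotropic.

\textup{1.} If $H_L$ is self-adjoint and bounded below, then $\det\Phi(x)\ne0$ for
small $x$.

\textup{2.} If $\det\Phi(x)\ne0$ for small $x$, then $L$ is asymptotically
homogeneous.
\end{lemma}

\begin{proof}
1. Suppose that $\Phi(x_m)v_m=0$ with $v_m\ne0$ and $x_m\to0$. Let $f_m$ equal
$\Phi v_m$ on $(0,x_m]$ and $0$ elsewhere, normalized in $L^2$. It differs from an
element of $\dom H_L$ by a compactly supported $W^{1,2}$ function. So it lies in
the form domain of $H_L$, and an integration by parts shows that the quadratic
form vanishes on it. Thus $(f_m)$ is bounded in the form norm and tends to zero
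weakly. This contradicts the compactness of the resolvent.

2. By isotropy $B$ is Hermitian. In the variable $t=\log x$ it satisfies
\[
 \dot B=A-B^2+p,\qquad p=xV,\qquad\int_{t-1}^{t+1}|p|\to0\quad(t\to-\infty).
\]
Let $v$ be a unit vector and let $t_0$ be very negative. On $[t_0-1,t_0+1]$ the
function $h(t)=\langle(B(t)-\int_{t_0}^tp)v,v\rangle$ satisfies $\dot h\le C-h^2/2$.
If $|h(t_0)|$ were large, $h$ would blow up in this interval, either forward or
backward. So $B$ is bounded. It follows that every sequence of translates
$B(t_m+\cdot)$ with $t_m\to-\infty$ has a subsequence converging locally uniformly
to a solution of $\dot B=A-B^2$.

We conclude by the usual argument for perturbed gradient flows, cf.\ \cite{Ben}.
Along solutions of the limit equation, $\mathcal E(B)=\tr(AB-B^3/3)$ has derivative
$\tr(A-B^2)^2\ge0$. At stationary points $\mathcal E=\frac23\tr B^3$ takes only finitely
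many values. Suppose that $\mathcal E(B(t))$ has no limit as $t\to-\infty$. Choose
$e'<e$ strictly between its lower and upper limit, with $e$ not one of these
values. There are intervals $[t_m,t_m']$, tending to $-\infty$, on which
$\mathcal E(B)\le e$, with value $e$ at $t_m$ and $e'$ at $t_m'$. Their lengths are
bounded below, by equicontinuity. A limit of $B(t_m+\cdot)$ then starts at level
$e$ and does not exceed it for a positive time. This is impossible, because
$\mathcal E$ increases strictly at that level. Hence $\mathcal E(B(t))$ converges. So all
limits of translates are stationary, which means $B^2\to A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
We have $[\Phi]=\binom{1}{B}x^{-1/2}\Phi$. So $|\omega|$ is comparable to
$x^{-n}|\det\Phi|$. If $B_*$ is a limit point of $B$, then $B_*^2=A$ gives
$J\binom1{B_*}=\binom1{B_*}B_*$. By \eqref{eq:frame}, $\Re\mu_i>-\rho$, and
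$\cK_\theta\binom1{B_*}=g_\theta(B_*)$. Therefore
\[
 D_\theta=\Bigl(\prod_ig_\theta(\mu_i)+o(1)\Bigr)x^{-n}\det\Phi ,
\]
and every $\theta$ is regular. Since $x(\log(x^{-n}\det\Phi))'=\tr B\to\sum\mu_i$, the
only possible value of $\beta$ is $\sum\mu_i$. For this value,
$e^{i\theta\beta}\prod g_\theta(\mu_i)=\prod2^{\mu_i}\Gamma(\mu_i+1)$. So the criterion and
\eqref{eq:formula} follow from Theorem \ref{thm:main}.

The self-adjoint case is Lemma \ref{lem:hom}. In the scalar case apply Lemma
\ref{lem:dich} with $\alpha=0$ at each end separately. Either $[\varphi]$ lies in
$\ran P_0$, or its component in $\ker P_0$ dominates. So the direction of
$[\varphi]$ tends to that of $(1,\nu_0)$ or of $(1,-\nu_0)$. The same argument
applies to $\psi$.
\end{proof}

\section{Potentials of B\^ocher class}\label{sec:bocher}

\subsection{Leading terms of solutions}
Let $V$ be of B\^ocher class. A constant change of basis in $\C^N$, unitary if $A$
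is Hermitian, multiplies $D_\theta$ and $\det\Phi$ by the same factor. So we may
assume $A=\diag(\nu_i^2)$ with $\Re\nu_i\ge0$, and $\Im\nu_i>0$ if $\nu_i^2<0$. Label a
basis of $\C^{2N}$ as $e_i^\pm$. Define a constant matrix $S$ and a diagonal matrix
$m(x)$ by
\begin{align*}
 Se_i^\pm&=(e_i,\pm\nu_ie_i), & me_i^\pm&=x^{\pm\nu_i}e_i^\pm &&\text{if }\nu_i\ne0,\\
 Se_i^+&=(e_i,0),\quad Se_i^-=(e_i,-e_i), & me_i^\pm&=\ell^{\mp1/2}e_i^\pm
   &&\text{if }\nu_i=0 .
\end{align*}
Put $\hat w=\diag(w,w^{-1})$. Then $\hat wSm$ is a fundamental matrix of
\eqref{eq:system} for $V=0$, $z=0$, $g=0$. For general $V$, the substitution
$Y=\hat wSZ$ gives
\[
 Z'=\bigl(m'm^{-1}+S^{-1}E(wVw)S\bigr)Z .
\]
The second term is integrable. The real part of the difference of any two
diagonal entries of $m'm^{-1}$ does not change sign near $0$. Under these two
conditions, Levinson's theorem \cite[Theorem 1.3.1]{Eas} provides a fundamental
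matrix $Z=(1+o(1))m$. So every $f\in\cN$ has the form
\begin{equation}\label{eq:lev}
 [f]=\hat wS(1+o(1))\,m(x)\,v,\qquad v\in\C^{2N}.
\end{equation}
If $f\notin\cN_-$, then $v$ involves some $e_i^-$ with $\Re\nu_i\ge1$. So
\eqref{eq:large} holds.

By the \emph{size} of $e_i^\pm$ we mean the modulus of the corresponding entry of
$m$. Two sizes either coincide, or their ratio tends to $0$ or $\infty$. The
\emph{leading part} of $v$ is its component along the basis vectors of the largest
size that occurs in $v$. By Gaussian elimination, $L$ has a basis $\Phi$ whose
leading parts are linearly independent. Let $\Xi$ be the matrix of these leading
parts, let $d(x)$ be the diagonal matrix of their sizes, and let $u=m/|m|$. Then
\begin{equation}\label{eq:graded}
 [\Phi]=\hat wS\,(u(x)\Xi+o(1))\,d(x).
\end{equation}
Define $Ge_i^\pm=e_i$ and $G_\theta e_i^\pm=g_\theta(\pm\nu_i)e_i$. Then
$\pi_1\hat wS=wG$. Also $\cK_\theta\hat wS=w(G_\theta+o(1))$, because $\cK_\theta$ acts
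as $(1,g_\theta'(0))$ in a channel with $\nu_i=0$. With $\Delta=\det w\cdot\det d$ we
obtain
\begin{equation}\label{eq:three}
 \begin{aligned}
 x^{-N/2}\det\Phi&=\Delta\,\bigl(\det(Gu\Xi)+o(1)\bigr),\\
 D_\theta&=\Delta\,\bigl(\det(G_\theta u\Xi)+o(1)\bigr),\qquad|\omega|\le C\Delta .
 \end{aligned}
\end{equation}
These formulas hold for every $N\ge1$.

We shall use repeatedly that the Abel mean of $x^{i\lambda}$ tends to $0$ for real
$\lambda\ne0$. Hence the Abel mean of an almost periodic function of $\log x$ tends
to its mean value.

\subsection{Proof of Theorem \ref{thm:bocher}}\label{ss:pfbocher}
1. Both $D_\theta$ and $|\omega|$ are products of one factor for each end, and
\eqref{eq:three} applies to each factor with $N=1$. If $\Xi$ is a multiple of $e^+$
or of $e^-$, we get one of the first two lines of \eqref{eq:types}. The factor of
$D_\theta$ is then asymptotic to $g_\theta(\mu)x^\mu$ or to $\ell$, respectively.
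Otherwise $\nu\in i\R\setminus\{0\}$ and we get the third line. The factor is then
\[
 g_\theta(\mu)x^\mu\bigl(1+b'x^{-2\mu}+o(1)\bigr),\qquad
 |b'|=|b|\,\frac{|g_\theta(-\mu)|}{|g_\theta(\mu)|}=|b|e^{-2\theta\Im\mu}<1 .
\]
The power series shows that $\log(1+b'x^{-2\mu})$ has mean value zero. In all cases
$\theta$ is regular and
$D_\theta\approx g_\theta(\mu_0)g_\theta(\mu_1)x^{\mu_0+\mu_1}\ell^j$. Now apply
Theorem \ref{thm:main}.

\smallskip
2. The first assertion follows from Proposition \ref{prop:sa}, since
\eqref{eq:large} holds. Pull the form $\{\cdot,\cdot\}$ back by $S$. Different
channels $i$ are then orthogonal. If $\nu_i$ is real, the vectors $e_i^\pm$ are
isotropic, and $\{e_i^+,e_i^-\}$ is a nonzero number depending only on $\nu_i$. If
$\nu_i$ is imaginary, then $\{e_i^\pm,e_i^\pm\}=\mp2i|\nu_i|$ and
$\{e_i^+,e_i^-\}=0$. The matrix $\hat w$ preserves the original form, and $u$
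preserves the pulled back one. Since $L$ is isotropic, \eqref{eq:graded} shows that
$\ran\Xi$ is isotropic.

Now $\ran\Xi$ is the direct sum of its parts of a given size. For each real
$\nu\ge0$ there are two such parts. We regard them as subspaces $E_\nu^\pm$ of
$\ker(A-\nu^2)$, and isotropy makes them orthogonal. There is one more part, of
size $1$, which collects all imaginary $\nu_i$. Let $M=\diag(|\nu_i|)$ on these
channels. The elements $(v^+,v^-)$ of this part satisfy
$\langle Mv^+,v^+\rangle=\langle Mv^-,v^-\rangle$, so its dimension is at most the
number of these channels. Since the total dimension is $N$, all these bounds are
attained. Thus
\[
 E_\nu^+\oplus E_\nu^-=\ker(A-\nu^2),
\]
and the last part is the graph of a map $\mathcal U$ that is unitary for
$\langle M\cdot,\cdot\rangle$.

The real $\mu_i$ are defined to be the numbers $\pm\nu$, with multiplicity
$\dim E_\nu^\pm$. They exceed $-1$ because $L\subset\cN_-$. Put $j=\dim E_0^-$. Then
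$\Delta=x^{\sum'\mu_i}\ell^j$, where a prime indicates that only the real $\mu_i$ are
taken. For some constant $c_0\ne0$,
\begin{align*}
 \det(Gu\Xi)&=c_0\det\bigl(x^{iM}+x^{-iM}\mathcal U\bigr),\\
 \det(G_\theta u\Xi)&=c_0\prod\nolimits'g_\theta(\mu_i)\cdot
   \det\bigl(g_\theta(iM)x^{iM}+g_\theta(-iM)x^{-iM}\mathcal U\bigr).
\end{align*}
If $A\ge0$, the determinants on the right are absent. Then $\theta$ is regular, and
\eqref{eq:norm} and \eqref{eq:formula} follow at once from \eqref{eq:three} and
Theorem \ref{thm:main}.

Otherwise let $\theta>0$, let the non-real $\mu_i$ be the eigenvalues of $iM$, and
rescale $\Phi$ so that $c_0=1$. Factoring out $x^{iM}$ in the first line gives
\eqref{eq:norm}. The second line becomes
\[
 \prod_{i=1}^Ng_\theta(\mu_i)\cdot x^{i\tr M}\det(1+K(x)),\qquad
 K=\frac{g_\theta(-iM)}{g_\theta(iM)}\,x^{-2iM}\,\mathcal U .
\]
The diagonal entries of the quotient have moduli $e^{-2\theta|\nu_i|}$. So in the
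norm given by $M$ we have $\sup_x\|K(x)\|<1$, and $\theta$ is regular. The series
\[
 \log\det(1+K)=\sum_{p\ge1}\frac{(-1)^{p+1}}p\tr K^p
\]
converges uniformly and contains only powers $x^{-i\lambda}$ with $\lambda>0$. Its
mean value is therefore zero. Hence
$D_\theta\approx\prod g_\theta(\mu_i)\,x^{\sum\mu_i}\ell^j$, and Theorem \ref{thm:main}
gives \eqref{eq:formula}. For $\theta<0$ one factors out the terms containing
$x^{-iM}\mathcal U$ instead, and the argument is the same.

\smallskip
3. Here $w=1$, so $\Delta$ is a real power of $x$. By \eqref{eq:graded}, $|\omega|$ is
comparable to $\Delta$. The function $P=\det(G_\theta u\Xi)$ is a trigonometric
polynomial in $\log x$. Regularity and almost periodicity give $\inf|P|>0$. By
Bohr's theorem (see \cite{JT}), an almost periodic function of $t$ that is bounded
away from zero has the form $\exp(i\lambda t+p(t))$, with $\lambda$ real and $p$
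almost periodic. Hence $D_\theta\approx\kappa x^\beta$ for some $\kappa,\beta$, and
Theorem \ref{thm:main} applies. \qed

\subsection{Sharpness}\label{ss:sharp}

\begin{prop}\label{prop:sharp}
Let $H$ be as in \eqref{eq:scalar}, with $\nu\ge0$ and $V_0$ integrable near $1$.
Assume \eqref{eq:R}, and let $V_0$ be real and of one sign near $0$. Let $L$ be
admissible and separated, with $H_L$ invertible.

\textup{1.} If $\nu>0$, then $H_L$ has a determinant of order $0$ if and only if
$V_0\in L^1$.

\textup{2.} Let $\nu=0$, let $V_0\ge0$, and let $H_L$ be self-adjoint, with the
condition at $0$ given by the principal solution. Then $H_L$ has a determinant of
order $0$ if and only if $V_0\log x\in L^1$.
\end{prop}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:bocher}.1. For necessity, note that
$L$ is asymptotically homogeneous, by Theorem \ref{thm:hom} in the first case and
by Lemma \ref{lem:hom}.2 in the second. So it is enough to show that
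$\log|x^{-\mu-1/2}\varphi|\to\pm\infty$ if the integrability condition fails.

1. Here $\mu=\pm\nu$, and $e=x\varphi'/\varphi-\frac12-\mu$ tends to $0$. It satisfies
$xe'=xV_0-(2\mu+e)e$. Hence
\[
 \frac d{dx}\log\bigl((2\mu+e)\,x^{-\mu-1/2}\varphi\bigr)=\frac{V_0}{2\mu+e}.
\]
Near $0$ the real part of the right hand side has a fixed sign and is comparable
to $|V_0|$. Its integral diverges if $V_0\notin L^1$.

2. As a function of $\ell$, $y=x^{-1/2}\varphi$ satisfies $y''=py$ with $p=xV_0\ge0$. The
principal solution is positive and nonincreasing \cite[Section XI.6]{Har}. So
$y'\to0$, and
\[
 y(\ell_0)-y(\infty)=\int_{\ell_0}^\infty(\ell-\ell_0)\,p\,y\,d\ell .
\]
If $y(\infty)>0$, this forces $\int^\infty\ell\,p\,d\ell<\infty$, that is,
$V_0\log x\in L^1$.
\end{proof}

Thus, for $\nu>0$, the potential $V_0=1/(x\ell)$ near $0$ satisfies \eqref{eq:R} but
admits no determinant of order $0$. For $\nu=0$ the same holds for $V_0=1/(x\ell^2)$
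in the setting of Part 2. The next two examples show that Abel means cannot be
replaced by limits, and that Theorem \ref{thm:bocher}.3 needs an invertible $A$.
In both we take $q$ bounded near $1$ and choose the boundary condition there so
that $H_L$ is invertible.

\begin{example}
Let $\nu>0$, and near $0$ put $\varphi=x^{\nu+1/2}\exp(\sin\sqrt\ell)$ and
$q=\varphi''/\varphi$. Then $x^2q\to\nu^2-1/4$, and $x^{-\nu-1/2}\varphi$ has no limit.
However,
\[
 \sigma\int_0^\infty e^{-\sigma\ell}\sin\sqrt\ell\,d\ell
 =\tfrac12\sqrt{\pi/\sigma}\;e^{-1/(4\sigma)}\longrightarrow0 .
\]
So $\varphi\approx x^{\nu+1/2}$. By Theorem \ref{thm:hom}, the determinant of order
$0$ exists and is given by \eqref{eq:LV}.
\end{example}

\begin{example}
Let $n=2$, $A_0=0$ and $h(\ell)=\exp\sqrt{\log\ell}$. Near the end $0$ put
\[
 q=\frac1{x^2}\begin{pmatrix}-1/4&0\\h'''(\ell)&-1/4\end{pmatrix},\qquad
 \Phi_0=x^{1/2}\begin{pmatrix}1&\ell\\h'&\ell h'-2h\end{pmatrix}.
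\]
Since $\ell h'''$ is integrable at infinity, the potential is of B\^ocher class. One
checks that $H\Phi_0=0$, that $x\Phi_0'\Phi_0^{-1}\to\frac12$, and that
$\det\Phi_0=-2xh$. So the boundary condition defined by $\Phi_0$ is asymptotically
homogeneous, and every $\theta$ is regular. The Abel mean of $\log h$ is
$(1+o(1))\sqrt{|\log\sigma|}$. By Theorem \ref{thm:hom}, this non-self-adjoint
operator has no determinant of any order.
\end{example}

\begin{remark}
Two situations are outside the scope of this paper. First, nothing is claimed for
directions that are not regular. Some restriction is needed here: for $q=0$ the
conditions $u(0)=u'(0)=0$ are admissible, and the spectrum is empty. Second, if
only \eqref{eq:R} is assumed and $J$ has an eigenvalue with real part $1$, there
may be square integrable solutions outside $\cN_-$. Realizations built on such
solutions are not admissible. They correspond to an exponent with real part $-1$,
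and at $\mu=-1$ the Gamma factor in \eqref{eq:formula} has a pole. Neither situation
limits Theorem \ref{thm:bocher}.2.
\end{remark}

\begin{thebibliography}{GKM2}

\bibitem[Ben]{Ben} M. Bena\"im, \emph{Dynamics of stochastic approximation
algorithms}, S\'eminaire de Probabilit\'es XXXIII, Lecture Notes in Math. 1709,
Springer, 1999, 1--68.

\bibitem[Bon]{Bon} N. Bondarenko, \emph{Matrix Sturm--Liouville equation with a
Bessel-type singularity on a finite interval}, arXiv:1602.06882.

\bibitem[BFK]{BFK} D. Burghelea, L. Friedlander and T. Kappeler, \emph{On the
determinant of elliptic boundary value problems on a line segment}, Proc. Amer.
Math. Soc. 123 (1995), 3027--3038.

\bibitem[Cop]{Cop} W. A. Coppel, \emph{Dichotomies in stability theory}, Lecture
Notes in Math. 629, Springer, 1978.

\bibitem[DF]{DF} J. Derezi\'nski and J. Faupin, \emph{Perturbed Bessel operators},
arXiv:2111.04109.

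\bibitem[Eas]{Eas} M. S. P. Eastham, \emph{The asymptotic solution of linear
differential systems}, Oxford University Press, 1989.

\bibitem[EKT]{EKT} J. Eckhardt, A. Kostenko and G. Teschl, \emph{Spectral
asymptotics for canonical systems}, arXiv:1412.0277.

\bibitem[FPS1]{FPS1} G. Fucci, M. Piorkowski and J. Stanfill, \emph{The spectral
$\zeta$-function for quasi-regular Sturm--Liouville operators}, arXiv:2409.06922.

\bibitem[FPS2]{FPS2} G. Fucci, M. Piorkowski and J. Stanfill, \emph{Complex
analytic theory of Sturm--Liouville operators with Schatten $p$-class
resolvents}, arXiv:2604.10115.

\bibitem[GK]{GK} F. Gesztesy and K. Kirsten, \emph{Effective computation of
traces, determinants, and $\zeta$-functions for Sturm--Liouville operators},
arXiv:1712.00928.

\bibitem[GKM1]{GKM1} J. B. Gil, T. Krainer and G. A. Mendoza, \emph{On rays of
minimal growth for elliptic cone operators}, arXiv:math/0511727.

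\bibitem[GKM2]{GKM2} J. B. Gil, T. Krainer and G. A. Mendoza, \emph{Dynamics on
Grassmannians and resolvents of cone operators}, arXiv:0907.0023.

\bibitem[GS]{GS} I. C. Gohberg and E. I. Sigal, \emph{An operator generalization
of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. 13
(1971), 603--625.

\bibitem[HKT]{HKT} J. M. Harrison, K. Kirsten and C. Texier, \emph{Spectral
determinants and zeta functions of Schr\"odinger operators on metric graphs},
arXiv:1111.0643.

\bibitem[Har]{Har} P. Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem[JT]{JT} B. Jessen and H. Tornehave, \emph{Mean motions and zeros of
almost periodic functions}, Acta Math. 77 (1945), 137--279.

\bibitem[KLP]{KLP} K. Kirsten, P. Loya and J. Park, \emph{Functional determinants
for general self-adjoint extensions of Laplace-type operators resulting from the
generalized cone}, Manuscripta Math. 125 (2008), 95--126; arXiv:0709.1232.

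\bibitem[Les]{Les} M. Lesch, \emph{Determinants of regular singular
Sturm--Liouville operators}, Math. Nachr. 194 (1998), 139--170.

\bibitem[LT]{LT} M. Lesch and J. Tolksdorf, \emph{On the determinant of
one-dimensional elliptic boundary value problems}, Comm. Math. Phys. 193 (1998),
643--660.

\bibitem[LV]{LV} M. Lesch and B. Vertman, \emph{Regular singular Sturm--Liouville
operators and their zeta-determinants}, J. Funct. Anal. 261 (2011), 408--450;
arXiv:1005.0368.

\bibitem[Olv]{Olv} F. W. J. Olver, \emph{Asymptotics and special functions},
Academic Press, 1974.

\end{thebibliography}
\end{document}
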